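# Fermionic local quenches, exact bulk entanglement entropy and the Page curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quench a holographic CFT$_2$ with a light fermionic primary, dual to one quantum of a massive Dirac field falling in AdS$_3$. We obtain the boundary entropy, the area correction and the bulk entanglement entropy at order $c^0$ in closed form, for every conformal dimension, time, and size and position of the interval. They satisfy the FLM formula exactly, whereas earlier dynamical tests reached only the leading nonlinear term for small intervals. For a centered interval we prove that the full bulk entropy follows a Page curve: it rises strictly until the particle crosses the RT surface, then falls strictly to zero, and stays below $\log 2$. The same curve holds for centered balls in any dimension. Its slope determines the displacement of the quantum extremal surface at order $G$, which reverses at the Page time.

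## 1 Introduction

### 1.1 The big picture

The first quantum correction to holographic entanglement entropy is given by the FLM formula [1],

$$
\delta S_A=\frac{\delta\,\text{Area}}{4G}+\delta S_{\rm bulk},\tag{1.1}
$$

where $\delta$ denotes vacuum subtraction. The last term also locates the quantum extremal surface [2]. It is nonlinear in the state, and this makes it hard to compute.

Belin, Iqbal and Lokhande tested (1.1) for a scalar particle at rest [3]. Agón, Lokhande and Pedraza made the test dynamical with a local quench of width $\alpha$ and an interval of half-length $R$ [4]. They matched the term linear in the change $\delta\rho$ of the bulk density matrix. They also matched the leading $R^{4\Delta}$ part of the quadratic term, evaluating the bulk integral numerically. Finally, they observed that the linear term traces out a Page curve. That curve requires $R>\alpha$, however, and $\delta\rho$ is not small when the particle crosses the RT surface. The entropy near the Page time was therefore left undetermined.

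The test has since been extended to descendants [5], vectors [6] and driven states [7], and the area term has been computed at order $1/c$ [8]. All these works use the small-interval expansion. Exact results exist for Chern–Simons photons and gravitons, which do not propagate in the bulk [9]. On the CFT side, the bosonic replica correlator has been continued exactly at $\Delta=1$ [8, 10]. We know of no earlier closed form for a propagating bulk field of arbitrary mass.

We obtain one by taking the quenching operator to be a fermion. The bulk state is then Gaussian, and its correlation matrix [11] differs from that of the vacuum by a term of rank one. Rank-one methods have been applied to massless chiral fermions in [12, 13]. We also use the relation between fermionic entropy and counting statistics [14]. Our contribution is the solution for arbitrary AdS mass, the matching CFT computation, and their consequences.

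### 1.2 Road map and summary

In Section 2 we evaluate the replica correlator for all $n$ and find

$$
\delta S_A=K-k+\mathcal S ,
$$

with three explicit functions. For an interval centered on the quench, define $\varphi\in(0,\pi)$ by $\cot\varphi=(t^2+\alpha^2-R^2)/2\alpha R$. Then $\mathcal S$ equals

$$
\boxed{\;\mathcal S_\Delta(\varphi)=\frac\pi2\int_0^\infty\frac{dy}{\sinh^2\pi y}\,\log\frac{Z_\varphi(y)Z_\varphi(-y)}{Z_0(y)Z_0(-y)},\qquad Z_\varphi(y)=\int_{\varphi-\pi}^{\varphi}d\phi\,e^{2y\phi}|\sin\phi|^{2\Delta-1}.\;}\tag{1.2}
$$

Section 3 describes the dual state. In Sections 4.1 and 4.2 we show, without replicas, that

$$
\frac{\delta\,\text{Area}}{4G}=K-k,\qquad \delta S_{\rm bulk}=\mathcal S .
$$

This verifies (1.1) for all $R$, $t$ and $\Delta$, and for any position of the interval.

In Section 4.3 we prove that (1.2) is a Page curve. Section 4.4 gives examples and shows that the small-interval series can diverge. In Section 4.5 we compute the entropy of arbitrary null deformations of the wedge and locate the quantum extremal surface, a problem raised in [4]. We conclude in Section 5.

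Two limitations should be stated. We do not solve the elementary scalar of [4], whose excited state is not Gaussian. Also, the CFT calculation uses the usual replica prescription, and we do not prove that its continuation in $n$ is unique. None of the bulk results depends on that continuation.

## 2 CFT entanglement entropy

### 2.1 The quench

Let $\mathcal O$ be a complex fermionic single-trace primary with weights

$$
h=\tfrac\Delta2+\tfrac14,\qquad \bar h=\tfrac\Delta2-\tfrac14,\qquad \Delta>\tfrac12 .
$$

We take $c\to\infty$ with everything else fixed, so its correlators obey Wick's theorem. The state is $|\psi(t)\rangle\propto e^{-iHt}e^{-\alpha H}\mathcal O(0)|0\rangle$ and the interval is $A=[x_c-R,x_c+R]$.

The kinematics enters through the angles $\varphi,\bar\varphi\in(0,\pi)$ that $A$ subtends at the points $\pm t+i\alpha$:

$$
\cot\varphi=\frac{(x_c-t)^2+\alpha^2-R^2}{2\alpha R},\qquad
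\cot\bar\varphi=\frac{(x_c+t)^2+\alpha^2-R^2}{2\alpha R}.\tag{2.1}
$$

We will use the Meixner–Pollaczek probability density,

$$
w_{h,\varphi}(\nu)=\frac{(2\sin\varphi)^{2h}}{2\pi\Gamma(2h)}\,e^{(2\varphi-\pi)\nu}|\Gamma(h+i\nu)|^2 .\tag{2.2}
$$

Let $w$ be the convolution of $w_{h,\varphi}$ and $w_{\bar h,\bar\varphi}$, and write $\langle\cdot\rangle$ for averages over $w$. The normalization of (2.2) implies

$$
\langle e^{2s\nu}\rangle=\left[\frac{\sin\varphi}{\sin(\varphi+s)}\right]^{2h}\left[\frac{\sin\bar\varphi}{\sin(\bar\varphi+s)}\right]^{2\bar h},\tag{2.3}
$$

as long as both $\varphi+s$ and $\bar\varphi+s$ have real part in $(0,\pi)$. With $n_F(\nu)=1/(1+e^{2\pi\nu})$, define

$$
K=2h(1-\varphi\cot\varphi)+2\bar h(1-\bar\varphi\cot\bar\varphi),\qquad k=\big\langle 2\pi\nu\,(1-n_F)\big\rangle,\tag{2.4}
$$

$$
M(y)=\Big\langle\frac{\cosh\pi\nu}{\cosh\pi(\nu-y)}\Big\rangle,\qquad
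\mathcal S=\frac\pi2\int_0^\infty\frac{dy}{\sinh^2\pi y}\log\big[M(y)M(-y)\big].\tag{2.5}
$$

### 2.2 The replica trick

We need $F_n={\rm tr}\rho_A^n/{\rm tr}\rho_{A,\rm vac}^n$, which is a normalized $2n$-point function on the $n$-sheeted plane. The map $X\mapsto\log\frac{X-x_c+R}{x_c+R-X}$ sends this surface to a cylinder of circumference $2\pi n$.

In real time, the two insertions on one sheet are separated along the circle by $2\varphi$ in the holomorphic coordinate and by $2\bar\varphi$ in the antiholomorphic one. Successive sheets are $2\pi$ apart, and the Jacobians cancel against the normalization. The contraction of $\mathcal O^\dagger$ with the $\mathcal O$ lying $l$ sheets further on is thus

$$
g_l=\left[\frac{\sin\varphi}{n\sin\frac{\varphi+\pi l}{n}}\right]^{2h}\left[\frac{\sin\bar\varphi}{n\sin\frac{\bar\varphi+\pi l}{n}}\right]^{2\bar h},\qquad l=0,\dots,n-1 .\tag{2.6}
$$

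Fermi statistics gives $g_{l-n}=-g_l$, and Wick's theorem gives $F_n=\det(g_{l-j})_{j,l}$. This matrix has eigenvalues $\sum_{l=0}^{n-1}g_l\,\omega^l$ with $\omega^n=-1$.

Let $w_n$ be the density $w$ with angles $\varphi/n$ and $\bar\varphi/n$. By (2.3),

$$
g_l=g_0\int d\nu\,w_n(\nu)\,e^{2\pi l\nu/n}.
$$

The sum over $l$ is now geometric, and

$$
F_n=g_0^{\,n}\prod_{\omega^n=-1}\Lambda_n(\omega),\qquad
\Lambda_n(\omega)=\int d\nu\,w_n(\nu)\,\frac{1+e^{2\pi\nu}}{1-\omega\, e^{2\pi\nu/n}} .\tag{2.7}
$$

The integral converges for every real $n\ge1$ and every $\omega\notin[0,\infty)$.

### 2.3 Continuation in $n$

The function $\Lambda_n$ maps the upper half plane to itself and is positive on the negative axis. It therefore has the exponential Herglotz representation [15]

$$
\log\frac{\Lambda_n(\omega)}{\Lambda_n(-1)}=\int_0^\infty d\lambda\,\xi_n(\lambda)\left[\frac1{\lambda-\omega}-\frac1{\lambda+1}\right],\qquad \xi_n(\lambda)=\frac1\pi\arg\Lambda_n(\lambda+i0)\in[0,1].\tag{2.8}
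$$

Using $\sum_\omega(\lambda-\omega)^{-1}=n\lambda^{n-1}/(1+\lambda^n)$, we find

$$
\frac1n\log F_n=\log g_0+\log\Lambda_n(-1)+\int_0^\infty\frac{d\lambda}{\lambda}\,\xi_n(\lambda)\left[\frac1{1+\lambda}-\frac1{1+\lambda^n}\right].\tag{2.9}
$$

This is exact for integer $n$. Its right side is defined for all real $n\geq1$, and we take it as the continuation.

Each of the three terms vanishes at $n=1$. In $\delta S_A=\lim_{n\to1}\log F_n/(1-n)$, the first gives $K$. The second gives $-k$, because $w_n$ is normalized for every $n$. For the third, $\xi_n$ is bounded and converges weakly to $\xi_1$, since $\Lambda_n\to\Lambda_1$. Hence

$$
\delta S_A=K-k-\int_0^\infty d\lambda\,\xi_1(\lambda)\frac{\log\lambda}{(1+\lambda)^2}.\tag{2.10}
$$

To simplify the last term, write the binary entropy $H_2(p)=-p\log p-(1-p)\log(1-p)$ as

$$
H_2(p)=\frac\pi2\int_0^\infty\frac{dy}{\sinh^2\pi y}\log\big[1+4p(1-p)\sinh^2\pi y\big].\tag{2.11}
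$$

The substitution $v=\coth\pi y$ turns the right side into the elementary integral $\frac12\int_1^\infty dv\log\frac{v^2-(1-2p)^2}{v^2-1}$, which proves (2.11).

Since $\Lambda_1(-e^{-2\pi y})=e^{\pi y}M(y)$, equation (2.8) gives

$$
\log\big[M(y)M(-y)\big]=\int_0^\infty d\lambda\,\xi_1(\lambda)\,\partial_\lambda\log\left[1+\frac{4\lambda\sinh^2\pi y}{(1+\lambda)^2}\right].
$$

Insert this in (2.5). The integrand has a fixed sign on each side of $\lambda=1$, so the $y$ integral may be done first. By (2.11) it yields $\partial_\lambda H_2\big(\frac1{1+\lambda}\big)=-\log\lambda/(1+\lambda)^2$. Therefore

$$
\delta S_A=K-k+\mathcal S .\tag{2.12}
$$

### 2.4 Closed form

For a centered interval, $\bar\varphi=\varphi$ and $w=w_{\Delta,\varphi}$. Appendix A shows that in this case $M$ and $k$ equal

$$
M_\varphi(y)=e^{-\pi y}\frac{Z_\varphi(y)}{Z_0(y)},\qquad
k_\Delta(\varphi)=\pi\big[p'(\varphi)-2\Delta\,p(\varphi)\cot\varphi\big],\tag{2.13}
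$$

where

$$
p(\varphi)=\frac{1}{B(\Delta,\frac12)}\int_0^\varphi d\phi\,\sin^{2\Delta-1}\phi .
$$

Substituting in (2.5) gives (1.2).

For a general interval, write $\sin(\varphi+s)/\sin\varphi=\cos s+\cot\varphi\sin s$ and combine the two factors of (2.3) with a Feynman parameter:

$$
d\beta(u)=\frac{u^{2h-1}(1-u)^{2\bar h-1}}{B(2h,2\bar h)}\,du,\qquad \cot\phi_u=u\cot\varphi+(1-u)\cot\bar\varphi .\tag{2.14}
$$

This shows that $w=\int_0^1 d\beta\,w_{\Delta,\phi_u}$. Both $M$ and $k$ are linear in $w$, so

$$
M(y)=\int_0^1d\beta(u)\,M_{\phi_u}(y),\qquad k=\int_0^1d\beta(u)\,k_\Delta(\phi_u).\tag{2.15}
$$

As a check, let $\Delta\to\frac12$. Then $\mathcal S=0$ and $k=K$, so $\delta S_A=0$. This is the known result for a free chiral fermion [16].

## 3 The gravity dual

### 3.1 The one-fermion state and its backreaction

Set the AdS radius to one. The operator $\mathcal O$ is dual to a Dirac field of mass $m=\Delta-1$. As in [4], the falling particle is at rest in suitable global coordinates,

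$$
ds^2=-\cosh^2\!\rho\,d\tau^2+d\rho^2+\sinh^2\!\rho\,d\theta^2,\qquad x\mp t=\alpha\tan\tfrac{\theta\mp\tau}{2}\ \text{ on the boundary}.
$$

In this frame $A$ extends by $2\varphi$ in $\theta-\tau$ and by $2\bar\varphi$ in $\theta+\tau$.

The particle occupies the lowest mode, $f=e^{-i\Delta\tau+i\theta/2}(\sinh\rho\cosh\rho)^{-1/2}(f_1,f_2)$. The Dirac equation reads

$$
f_1'-\frac{f_1}{2\sinh\rho}=-\Big(\frac{\Delta}{\cosh\rho}+m\Big)f_2,\qquad
f_2'+\frac{f_2}{2\sinh\rho}=\Big(\frac{\Delta}{\cosh\rho}-m\Big)f_1 .
$$

It is solved by $(f_1,f_2)\propto\sinh^{1/2}\!\rho\,\cosh^{-\Delta}\!\rho\,(\cosh\frac\rho2,\sinh\frac\rho2)$. The normalized probability density and the energy density are

$$
f^\dagger f=\frac{2\Delta-1}{2\pi\cosh^{2\Delta}\rho},\qquad \varepsilon=\frac{\Delta}{\cosh\rho}\,f^\dagger f .\tag{3.1}
$$

With $r=\sinh\rho$, the Hamiltonian constraint at order $G$ gives $g^{rr}=1+r^2-8G\mu(r)$, where $\mu'=2\pi r\varepsilon$. Thus

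$$
\mu=\Delta\big[1-\cosh^{1-2\Delta}\rho\big].\tag{3.2}
$$

The other metric perturbations do not change the length of a constant-$\tau$ curve at this order.

### 3.2 The state in the entanglement wedge

Let $\hat\nu$ be the boost generator of the entanglement wedge, normalized to unit surface gravity. After a rotation and a time translation, which leave the state invariant,

$$
\hat\nu=\frac{\frac12(L_1+L_{-1})-L_0\cos\varphi}{\sin\varphi}+\frac{\frac12(\bar L_1+\bar L_{-1})-\bar L_0\cos\bar\varphi}{\sin\bar\varphi}.\tag{3.3}
$$

The mode $f$ is a lowest-weight vector of the isometry algebra. In each chiral factor, write $e^{2s\hat\nu}=e^{aL_{-1}}d^{-2L_0}e^{bL_1}$. The two-dimensional representation gives $d=\cos s+\cot\varphi\sin s$, and the expectation value in $f$ is $d^{-2h}$. Comparing with (2.3), we see that **$w$ is the distribution of the particle's boost energy**.

On the space of solutions of the Dirac equation, let $P$ project on the filled negative-energy modes. Let $\Pi$ project on data supported in the homology region $\Sigma_A$. Both commute with $\hat\nu$, and $Pf=0$.

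The vacuum is thermal at temperature $1/2\pi$ in the wedge and in its complement, where the boost runs backwards [17]:

$$
\Pi P\Pi=n_F(\hat\nu)\,\Pi,\qquad (1-\Pi)P(1-\Pi)=\big[1-n_F(\hat\nu)\big](1-\Pi).
$$

It follows that

$$
(\Pi-P)^2=\Pi(1-P)\Pi+(1-\Pi)P(1-\Pi)=1-n_F(\hat\nu).
$$

Multiply by any function $g(\hat\nu)$ and take the expectation value in $f$. Because $Pf=0$,

$$
\langle\Pi f|\,g(\hat\nu)\,|\Pi f\rangle=\big\langle (1-n_F)\,g\big\rangle .\tag{3.4}
$$

The excited state is a Slater determinant with projector $P+|f\rangle\langle f|$. Its restriction to $\Sigma_A$ is Gaussian, with correlation matrix

$$
C=C_0+|\Pi f\rangle\langle\Pi f|,\qquad C_0=n_F(\hat\nu).\tag{3.5}
$$

The other bulk fields remain in their vacuum at this order. No Bogoliubov coefficients are needed beyond the information in (3.4).

## 4 Holographic entanglement entropy

### 4.1 The geometric correction

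For a centered interval, the RT surface lies at constant $\tau$. In terms of arc length $\ell$ it is $\cosh\rho=\cosh\ell/\sin\varphi$. From (3.2),

$$
\frac{\delta\,\text{Area}}{4G}=\int d\ell\,\frac{\mu\,\dot\rho^2}{\cosh^2\rho}
=\Delta\int_{-\infty}^\infty d\ell\,\frac{\sin^2\!\varphi\,\tanh^2\!\ell}{\cosh^2\!\ell-\sin^2\!\varphi}\left[1-\Big(\frac{\sin\varphi}{\cosh\ell}\Big)^{2\Delta-1}\right].\tag{4.1}
$$

Appendix B evaluates this as $2\Delta(1-\varphi\cot\varphi)-k_\Delta(\varphi)=K-k$.

For a general interval we use the gravitational Gauss law [18]. For any solution of the linearized Einstein equations with matter, $\delta\text{Area}/4G$ equals the boundary modular energy minus the boost energy of the matter in $\Sigma_A$.

The boundary stress tensor is uniform on the cylinder. Its holomorphic part contributes

$$
h\int_{-\varphi}^{\varphi}dv\,\frac{\cos v-\cos\varphi}{\sin\varphi}=2h(1-\varphi\cot\varphi),
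$$

and the two chiralities add up to $K$. By (3.4) and (3.5), the matter term is $2\pi\,{\rm tr}[\hat\nu(C-C_0)]=k$. Hence, for every interval,

$$
\frac{\delta\,\text{Area}}{4G}=K-k.\tag{4.2}
$$

### 4.2 The bulk entanglement entropy

Regulate the wedge by replacing the boost spectrum with finitely many levels. The entropy is then ${\rm tr}\,H_2(C)$ [11]. The argument of the logarithm in (2.11) factorizes as $[1+(e^{2\pi y}-1)p][1+(e^{-2\pi y}-1)p]$, so

$$
\delta S_{\rm bulk}=\frac\pi2\int_0^\infty\frac{dy}{\sinh^2\pi y}\log\big[D(y)D(-y)\big],\qquad
D(y)=\frac{\det[1+(e^{2\pi y}-1)C]}{\det[1+(e^{2\pi y}-1)C_0]} .\tag{4.3}
$$

This is the counting-statistics formula of [14]. The matrix determinant lemma and (3.4) give

$$
D(y)=1+\Big\langle\frac{(e^{2\pi y}-1)(1-n_F)}{1+(e^{2\pi y}-1)n_F}\Big\rangle=e^{\pi y}M(y).\tag{4.4}
$$

To remove the regulator we need a bound that holds for every probability distribution $w$. There are two ways to write $M$:

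$$
M(y)=\cosh\pi y+\sinh\pi y\,\langle\tanh\pi(\nu-y)\rangle=\Big\langle\frac1{\cosh\pi y-\sinh\pi y\tanh\pi\nu}\Big\rangle .\tag{4.5}
$$

Take $y>0$ and let $T=\langle\tanh\pi(\nu+y)\rangle$. The first form gives $M(y)M(-y)<\cosh^2\pi y-T^2\sinh^2\pi y$. Jensen's inequality applied to the second gives $M(y)M(-y)\ge1/\cosh^2\pi y$. Thus

$$
\big|\log[M(y)M(-y)]\big|\le2\log\cosh\pi y .\tag{4.6}
$$

By (2.11), the right side integrates to $\log2$. Dominated convergence now applies to any discretization whose $w$ converges weakly to the continuum one. The limit is

$$
\delta S_{\rm bulk}=\mathcal S<\log 2 .\tag{4.7}
$$

The sum of (4.2) and (4.7) is the CFT result (2.12), so **the FLM formula holds exactly in $R$, $t$, $x_c$ and $\Delta$**. Equivalently, the bulk and boundary relative entropies both equal $k-\mathcal S$, as required by [19].

### 4.3 The Page curve

We now show that for every $\Delta>\frac12$ the function $\mathcal S_\Delta$ is symmetric about $\pi/2$, vanishes at $\varphi=0$, and has $\mathcal S_\Delta'>0$ on $(0,\pi/2)$.

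The symmetry follows from $Z_{\pi-\varphi}(y)=Z_\varphi(-y)$. The limit $\varphi\to0$ follows from (1.2) and (4.6).

For the monotonicity, the periodicity of $|\sin\phi|$ gives

$$
\partial_\varphi Z_\varphi(y)=2\sinh(\pi y)\,e^{(2\varphi-\pi)y}\sin^{2\Delta-1}\varphi .
$$

Use this in the derivative of the product, and substitute $\phi=\varphi-\frac\pi2-v$ in the remaining integral:

$$
\partial_\varphi\big[Z_\varphi(y)Z_\varphi(-y)\big]=4\sinh(\pi y)\sin^{2\Delta-1}\!\varphi\int_0^{\pi/2}\!dv\,\sinh(2yv)\Big[|\cos(\varphi-v)|^{2\Delta-1}-|\cos(\varphi+v)|^{2\Delta-1}\Big].\tag{4.8}
$$

Since $\cos^2(\varphi-v)-\cos^2(\varphi+v)=\sin2\varphi\,\sin2v$, the bracket is positive for $0<\varphi<\pi/2$. The integrand of (1.2) therefore increases strictly with $\varphi$ at every $y$.

The $\varphi$ derivative of the logarithm in (1.2) is $O(y^2)$ at small $y$ and $O(y)$ at large $y$, locally uniformly in $\varphi$. We may thus differentiate under the integral, which proves the claim.

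The angle $\varphi(t)$ decreases strictly to zero. If $R>\alpha$, it passes through $\pi/2$ at

$$
t_{\rm Page}=\sqrt{R^2-\alpha^2}.
$$

Consequently, **the exact bulk entropy increases strictly for $0<t<t_{\rm Page}$ and decreases strictly to zero afterwards**. This is the behavior proposed in [4], at the same Page time, now for the full entropy.

The entropy is also positive for off-center intervals. Equation (4.8) and the symmetry give $M_\phi(y)M_\phi(-y)>1$ for all $\phi\in(0,\pi)$ and $y>0$. The Cauchy–Schwarz inequality extends this to the average (2.15). Hence $0<\delta S_{\rm bulk}<\log2$ for every interval at every time.

At the peak of the centered curve,

$$
M_{\pi/2}(y)=\frac{\int_0^{\pi/2}dv\,\cosh(2yv)\sin^{2\Delta-1}v}{\int_0^{\pi/2}dv\,\cosh(2yv)\cos^{2\Delta-1}v}.
$$

The two weights have equal mass. After normalization, raising $\Delta$ shifts the first towards $v=\pi/2$ and the second towards $v=0$. The ratio therefore grows from $1$ to $\cosh\pi y$. The height of the Page curve increases from $0$ at $\Delta=\frac12$ to $\log2$ as $\Delta\to\infty$.

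The linear approximation used in [4] corresponds here to $k_\Delta(\min\{\varphi,\pi-\varphi\})$. It has a corner at the Page time, where the true curve has zero slope. Its height is $\sqrt\pi\,\Gamma(\Delta+\frac12)/\Gamma(\Delta)\sim\sqrt{\pi\Delta}$. It thus gives the right Page time, but exceeds the true peak by an unbounded factor.

### 4.4 Examples and limits

**The case $\Delta=3/2$.** For a centered interval the $\phi$ integral is elementary:

$$
M_\varphi(y)=e^{(2\varphi-\pi)y}\big(1-y\sin2\varphi+2y^2\sin^2\varphi\big),\qquad
M_\varphi(y)M_\varphi(-y)=1+4\sin^4\!\varphi\,(y^2+y^4).
$$

Define $\kappa_n=\frac12\big(\sqrt{1+n^2\csc^2\varphi}+in\cot\varphi\big)$ and $\kappa=\kappa_1$. The product above equals $|1+y^2/\kappa^2|^2$, and Binet's second formula gives

$$
\delta S_{\rm bulk}=2\,{\rm Re}\left[\log\kappa-\frac1{2\kappa}-\frac{\Gamma'(\kappa)}{\Gamma(\kappa)}\right],\qquad \frac{\delta\,\text{Area}}{4G}=\sin^2\varphi .\tag{4.9}
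$$

The peak is at $\kappa=1/\sqrt2$ and has height about $0.293$. The linear approximation gives $2$.

This example also tests the continuation (2.9). The eigenvalues in (2.7) are

$$
\frac{2\sin^2\varphi}{n^2}\,e^{2i\varphi j/n}(\kappa_n+j)(\bar\kappa_n-j),\qquad j=-\tfrac{n-1}2,\dots,\tfrac{n-1}2,
$$

so that

$$
F_n=\Big(\frac{2\sin^2\varphi}{n^2}\Big)^{n}\left|\frac{\Gamma(\kappa_n+\frac{n+1}2)}{\Gamma(\kappa_n-\frac{n-1}2)}\right|^2 .
$$

Differentiating this expression at $n=1$ reproduces the sum of the two terms in (4.9).

The Taylor coefficients of $\mathcal S_{3/2}$ in powers of $\sin^4\varphi$ are

$$
\frac{(-1)^{j+1}4^j}{j}\,\frac\pi2\int_0^\infty dy\,\frac{(y^2+y^4)^j}{\sinh^2\pi y}.
$$

They grow factorially, so the small-interval series has zero radius of convergence.

**Small intervals.** For general $\Delta$, expand $\log D$ in (4.3) in powers of $D-1$. The linear term is $k_\Delta$. At small $\varphi$,

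$$
D-1\simeq\frac{\varphi^{2\Delta}\sinh\pi y}{\Delta\, e^{\pi y}Z_0(y)},\qquad e^{\pi y}Z_0(y)=\frac{2^{1-2\Delta}\pi\,\Gamma(2\Delta)}{|\Gamma(\Delta+\frac12+iy)|^2}.
$$

Barnes' lemma, $\int_{\mathbb R}dy\,|\Gamma(a+iy)|^4=2\pi\Gamma(2a)^4/\Gamma(4a)$, evaluates the quadratic term:

$$
\mathcal S_\Delta=k_\Delta-\frac12\,\frac{\Gamma(\frac32)\Gamma(2\Delta+1)}{\Gamma(2\Delta+\frac32)}\,\varphi^{4\Delta}+\cdots .\tag{4.10}
$$

This is the term at which [3, 4] stop. The extra $\frac12$ arises because the double-trace operator has squared OPE coefficient $1$ for a complex field, against $2$ for a real scalar.

**Sharp off-center quenches.** Let $0<x_c<R$ and send $\alpha\to0$. In (2.14), $\phi_u\to\pi$ for $u>u_*$ and $\phi_u\to0$ for $u<u_*$, where

$$
u_*=\frac{(x_c+t)^2-R^2}{4x_ct}.
$$

Equations (2.15), (2.11) and (4.6) then give

$$
\delta S_{\rm bulk}\to H_2\Big(\int_0^{u_*}d\beta\Big),\qquad R-x_c<t<R+x_c,\tag{4.11}
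$$

and zero at other times. This has the qubit form familiar from [20], with an explicit probability. Since $u_*$ increases from $0$ to $1$, there is a single peak, of height exactly $\log2$.

**Higher dimensions.** For a ball centered on the quench in CFT$_d$, the boost lies in the $sl(2)$ generated by the Hamiltonian, the dilatation and the timelike special conformal transformation. The state is a lowest-weight vector of weight $\Delta$ for this algebra, so $w=w_{\Delta,\varphi}$. Equations (3.4), (3.5) and Section 4.2 do not depend on the dimension. Hence (1.2) is the bulk entropy of a Dirac particle in AdS$_{d+1}$ for every $d$.

**Spinless quenches.** Take two fermions with weights $(h,\bar h)$ and $(\bar h,h)$. Their product is a spinless double-trace primary of dimension $2\Delta$. The two species contribute additively to every term of (1.1), so this quench is also solved. Its Page curve is $2\mathcal S_\Delta$.

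### 4.5 The quantum extremal surface

At order $G$, the quantum extremal surface moves in response to both the backreaction and the gradient of $S_{\rm bulk}$. The first effect was computed for scalars in [8], and a general displacement equation is derived in [21]. We compute the second effect for centered intervals of any size.

Choose coordinates $ds^2=(dz^2+dU\,dV)/z^2$ in which the wedge is $U,V>0$. The mode $f$ is the spinor bulk-to-boundary propagator [22] from a complex boundary point. Up to constant phases,

$$
f\propto\frac{z^\Delta}{\big[z^2+(U+e^{-i\varphi})(V+e^{i\varphi})\big]^{\Delta+1/2}}\begin{pmatrix}U+e^{-i\varphi}\\ z\end{pmatrix}.\tag{4.12}
$$

The upper component carries the flux through the horizon $U=0$, with measure $dV dz/z^2$. There it is proportional to $z^\Delta[V+(1+z^2)e^{i\varphi}]^{-\Delta-1/2}$. Integrating its squared modulus over $V$ gives the weight $z^{2\Delta-2}(1+z^2)^{-2\Delta}dz$. With $u=1/(1+z^2)$, this is the measure $d\beta(u)$ of (2.14).

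Now move the surface along this horizon to $V=V_*(z)$. The vacuum is thermal with respect to dilatations of each null generator about $V_*(z)$ [23]. Equations (3.4), (3.5) and Section 4.2 therefore apply with this dilatation as $\hat\nu$.

On one generator the wavefunction is $(V-V_*+\zeta)^{-\Delta-1/2}$, where $\zeta=V_*+(1+z^2)e^{i\varphi}$. Its overlap with its dilatation by a factor $\lambda$ is proportional to $(\lambda^{-1/2}\zeta-\lambda^{1/2}\bar\zeta)^{-2\Delta}$. By (2.3), its boost distribution is $w_{\Delta,\arg\zeta}$. The exact entropy of the deformed region is thus (2.5) with

$$
M(y)=\int_0^1d\beta(u)\,M_{\phi(u)}(y),\qquad \cot\phi(u)=\cot\varphi+\frac{u\,V_*}{\sin\varphi}.\tag{4.13}
$$

To first order in $V_*$, this is equivalent to shifting $\varphi$ by the $\beta$-average of $\phi(u)-\varphi$. The entropy changes by

$$
-\sin\varphi\;\mathcal S_\Delta'(\varphi)\int_0^1d\beta(u)\,u\,V_* .\tag{4.14}
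$$

For a deformation $U_*(z)$ along $V=0$, the lower component of (4.12) gives the same formula with $h\leftrightarrow\bar h$. The vacuum entropy has no first-order variation, by boost invariance.

Measure $U_*$ and $V_*$ from the classical extremal surface of the backreacted metric. The area term then changes by $\frac1{8G}\int\frac{dz}{z}\,U_*'V_*'$. Varying the sum with respect to $V_*$ gives

$$
\Big(\frac{U_*'}{z}\Big)'=-8G\sin\varphi\;\mathcal S_\Delta'(\varphi)\,u\left|\frac{d\beta}{dz}\right| .
$$

The homogeneous solutions $1$ and $z^2$ would move the endpoints of $A$ and are excluded. Hence

$$
U_*(z)=4G\,\sin\varphi\;\mathcal S_\Delta'(\varphi)\int_0^1d\beta(u)\,\min\{uz^2,\,1-u\},\tag{4.15}
$$

and $V_*$ follows from $h\leftrightarrow\bar h$.

The integral is positive, so Section 4.3 fixes the sign of the displacement. The quantum extremal surface lies outside the classical wedge before the Page time and inside it afterwards. At order $G$, the two surfaces coincide only at $t_{\rm Page}$.

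## 5 Conclusions and outlook

For a fermionic local quench, every term of the FLM formula is determined by the boost distribution of the particle and can be evaluated in closed form. This extends the test of [4] to all interval sizes. It also establishes the Page curve in the regime where the particle crosses the RT surface, which the expansion in $\delta\rho$ does not control. The relation to black hole evaporation remains the analogy proposed in [4], since the geometry is a small perturbation of empty AdS.

Several problems remain open.

- *Elementary scalars.* The determinant (2.7) becomes a hafnian [8], and we have no closed form for its continuation at general $\Delta$.
- *Order $1/c$.* Equation (4.15) supplies the entropy-driven displacement of the surface. A complete test of [2] also requires the effect of gravitational self-interaction on the bulk entropy.
- *Higher dimensions.* We have the bulk entropy for $d>2$, but no independent boundary calculation.

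## A The functions $M_\varphi$ and $k_\Delta$

Let $w=w_{\Delta,\varphi}$ and $q(y)=\langle1-n_F(\nu-y)\rangle$. By (4.5),

$$
M=e^{\pi y}q+e^{-\pi y}(1-q).
$$

Use the representation $1-n_F(\nu)=\int\frac{ds}{2\pi i}\,\frac{e^{2s\nu}}{\sin s}$, taken along a vertical line with $0<{\rm Re}\,s<\pi$. Together with (2.3) and $\sigma=s+\varphi$, it gives

$$
q=\int\frac{d\sigma}{2\pi i}\,J,\qquad J=\frac{e^{2y(\varphi-\sigma)}}{\sin(\sigma-\varphi)}\Big(\frac{\sin\varphi}{\sin\sigma}\Big)^{2\Delta},\qquad \varphi<{\rm Re}\,\sigma<\pi .
$$

The integrand decays exponentially along the contour and satisfies

$$
(\partial_\varphi+\partial_\sigma)J=2\Delta(\cot\varphi-\cot\sigma)J=2\Delta\,\frac{e^{2y(\varphi-\sigma)}\sin^{2\Delta-1}\varphi}{\sin^{2\Delta+1}\sigma}.
$$

The pole at $\sigma=\varphi$ has cancelled, so the contour in $\partial_\varphi q$ can be fixed at ${\rm Re}\,\sigma=\pi/2$. It follows that $\partial_\varphi q$ equals $e^{2y\varphi}\sin^{2\Delta-1}\varphi$ times a function of $y$ alone.

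As $\varphi\to0$, the factor $\sin^{2\Delta}\varphi$ forces $q\to0$. As $\varphi\to\pi$, moving the contour to ${\rm Re}\,\sigma=\pi/2$ picks up the unit residue at $\sigma=\varphi$, so $q\to1$. These limits fix

$$
q(y)=\frac{\int_0^\varphi d\phi\,e^{2y\phi}\sin^{2\Delta-1}\phi}{\int_0^\pi d\phi\,e^{2y\phi}\sin^{2\Delta-1}\phi}.
$$

Substitute this in $M$ and shift the range $(\varphi,\pi)$ by $-\pi$. The result is the first formula in (2.13).

Setting $y=0$ gives $\langle1-n_F\rangle=p(\varphi)$. From (2.2), $\partial_\varphi w=2(\nu+\Delta\cot\varphi)w$. Therefore $p'=k/\pi+2\Delta p\cot\varphi$, which is the second formula in (2.13).

## B The area integral

Take $\varphi<\pi/2$ and expand the denominator of (4.1) in powers of $\sin^2\varphi$. This gives $\delta\text{Area}/4G=\Delta(I_{1/2}-I_\Delta)$, where

$$
I_\gamma=\sum_{j\ge0}B\big(\tfrac32,\gamma+\tfrac12+j\big)\sin^{2\gamma+1+2j}\varphi .
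$$

Consecutive coefficients have ratio $(\gamma+\frac12+j)/(\gamma+2+j)$. The derivative of $I_\gamma\tan\varphi$ therefore telescopes, leaving

$$
\big(\gamma I_\gamma\tan\varphi\big)'=\frac{\pi\sin^{2\gamma-1}\varphi\,\tan^2\varphi}{B(\gamma,\frac12)} .
$$

By (2.13), $(k_\gamma\tan\varphi)'$ equals the same expression. Both functions vanish at $\varphi=0$, so $\gamma I_\gamma=k_\gamma$. Since $k_{1/2}=1-\varphi\cot\varphi$,

$$
\frac{\delta\,\text{Area}}{4G}=2\Delta(1-\varphi\cot\varphi)-k_\Delta=2\Delta-\pi p'+2\Delta(\pi p-\varphi)\cot\varphi .
$$

Both this expression and (4.1) are continuous and symmetric under $\varphi\to\pi-\varphi$. The result thus holds on all of $(0,\pi)$.
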